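# Changed means true: a short proof of the catalytic simulation of SAC²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Filmus, Mertz, Smal and Vinciguerra proved that SAC² can be decided with $O(\log^2 n/\log\log n)$ work space and $2^{O(\log^{1+\varepsilon}n)}$ catalytic space, for every $\varepsilon>0$. We give a short, self-contained proof. The algorithm consists of two loops and one recursion, and it runs on the given circuit. Its invariant is that a gate's register changes if and only if the gate is true. The proof uses no polynomials, finite fields, auxiliary circuits or earlier results.

## 1. Introduction

A *catalytic machine* [2] has a read-only input, a work tape and a catalytic tape. The catalytic tape starts with arbitrary contents, which must be restored when the machine halts. The class $\mathsf{CSPACE}(S,C)$ consists of the languages decided with $S$ bits of work tape and $C$ bits of catalytic tape.

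The class $\mathsf{SAC}^2$ consists of the languages decided by logspace-uniform circuits of polynomial size and depth $O(\log^2 n)$, built from input literals, AND gates of fan-in two, and OR gates of unbounded fan-in. Logarithms are to base 2.

We reprove the main theorem of [1].

**Theorem 1** ([1, Theorem 1.1]). *For every $\varepsilon>0$,*

$$
\mathsf{SAC}^2\subseteq\mathsf{CSPACE}\left(O\!\left(\frac{\log^2 n}{\log\log n}\right),\ 2^{O(\log^{1+\varepsilon}n)}\right).
$$

### Previous proofs

Buhrman, Cleve, Koucký, Loff and Speelman [2] placed uniform $\mathsf{TC}^1$ in catalytic logspace, using a register program for powering. The proof of Theorem 1 in [1] builds on that program. It cuts the circuit into blocks of $\Theta(\log\log n)$ layers and represents each block by an integer polynomial. It then constructs register programs over a prime field for univariate polynomials, symmetric functions, and functions represented by sparse polynomials. A composition lemma joins these programs, and a simulation lemma from [2] turns the result into a machine. Vinciguerra [7] has since reduced the number of registers needed for powering.

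Morrison Orozco, Sheffield and Williams [5] recently replaced the algebra of [2] by a combinatorial trick, similar to one suggested by Cook [3]. They increment table entries addressed by a shifted register, and read the entry addressed by the unshifted register. With two recursive calls per layer, they evaluate circuits of symmetric gates with $w$ wires and depth $D$ in work space $O(D+\log w)$.

Their result suggests a second proof of Theorem 1. Expand each block into a DNF, check that the resulting quasipolynomial-size circuit is uniform, and run their evaluator on it. We have not seen this written out for $\mathsf{SAC}^2$, although [5] collapses layers of bounded fan-in circuits in a similar way. It is the simplest route we know from existing results, so we compare with it as well.

### What is new

Both routes add the *exact Boolean value* of each gate to a register. They must therefore compute the terms of a block, sum them, and use a further catalytic step to turn the sum back into a bit.

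We require only that **the register of a gate changes if and only if the gate is true**. The amount of the change does not matter, so no sum is ever turned back into a bit. A single table step, which compares several registers with their earlier values, then advances a whole block.

| | Proof in [1] | DNF expansion and [5] | This paper |
|---|---|---|---|
| Object evaluated | polynomials for the blocks | a new, larger circuit | the given circuit |
| Steps per block | three composed register programs | two table steps | one table step |
| Invariant | exact bit added, scratch restored | exact bit added | changed iff true |
| General tools needed | composition and simulation lemmas | symmetric-circuit evaluator | none |

The contribution is this one-step recursion and its analysis. It draws on several known ideas. Grouping layers comes from [1], and marking a table between two recursive calls appears in [5]. Detecting a nonzero count through a difference of register values is used for graph connectivity in [4]. Lemma 2 below is the standard fact that semi-unbounded circuits have small proof trees (see [6]).

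We do not improve the bounds of Theorem 1. For blocks of equal depth our tables are larger than those of the other routes. Halving the block depth compensates for this, at the cost of a constant factor in work space.

## 2. The proof

Fix an input of length $n$. Let the circuit have depth $D$, output gate $o$, and gate set $V$, which includes the $2n$ literals. Regard each true literal as an AND gate with no children, and each false literal as an OR gate with no children. By adding isolated gates, assume that $s=|V|$ is a power of two. For an integer $d\ge1$, chosen at the end, put

$$
k=2^d,\qquad h=\lfloor D/d\rfloor+1,\qquad m=2s^k.
$$

### 2.1 The circuit

For $X\subseteq V$, let

$$
F(X)=\{\text{OR gates with some child in }X\}\ \cup\ \{\text{AND gates with all children in }X\}.
$$

The map $F$ is monotone under inclusion. By induction on $t$, a gate of depth less than $t$ lies in $F^t(\varnothing)$ if and only if it is true. (Childless gates have depth 0.) Put

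$$
X_0=\varnothing,\qquad X_i=F^d(X_{i-1}).
$$

Since $dh>D$, the circuit accepts if and only if $o\in X_h$.

**Lemma 2.** *A gate $g$ lies in $F^d(X)$ if and only if it lies in $F^d(X\cap\{u_1,\dots,u_k\})$ for some $(u_1,\dots,u_k)\in V^k$.*

*Proof.* By monotonicity, it suffices to show that every $g\in F^t(X)$ has a *witness*: a set $S\subseteq X$ with $|S|\le2^t$ and $g\in F^t(S)$. For $t=0$, take $\{g\}$. For $t>0$, an OR gate takes the witness of one child in $F^{t-1}(X)$, and an AND gate takes the union of the witnesses of its at most two children. ∎

### 2.2 The algorithm

A *pattern* is a list of $k$ gates, each paired with a value:

$$
p=\big((u_1,a_1),\dots,(u_k,a_k)\big)\in(V\times\mathbb Z_m)^k.
$$

For a vector $r\in\mathbb Z_m^V$, the set of gates at which $p$ disagrees with $r$ is

$$
\Delta(p,r)=\{u_j : a_j\ne r[u_j]\}.
$$

Divide the catalytic tape into registers of $\log m$ bits. Since $m$ is a power of two, each register holds an element of $\mathbb Z_m$, whatever its initial contents. For $0\le i\le h$, *level $i$* consists of one register $R_i[g]$ for each gate $g$ and one register $T_i[p]$ for each pattern $p$.

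For $i\ge1$, define two loops, with addition modulo $m$.

> $\mathrm{Mark}_i$: for every $p$ with $\Delta(p,R_{i-1})=\varnothing$, add $1$ to $T_i[p]$.
>
> $\mathrm{Read}_i$: for every $p$ and every $g\in F^d(\Delta(p,R_{i-1}))$, add $T_i[p]$ to $R_i[g]$.

Neither loop changes the registers that determine what it adds. So each is inverted by subtracting instead of adding.

Let $P_0$ do nothing. For $i\ge1$, let $P_i$ execute the following five steps from left to right:

$$
\boxed{\ P_i\ =\ \mathrm{Read}_i^{-1};\ \ P_{i-1};\ \ \mathrm{Mark}_i;\ \ P_{i-1}^{-1};\ \ \mathrm{Read}_i\ }
$$

Reversing and inverting the steps shows that $P_i^{-1}$ is the same program with $\mathrm{Mark}_i^{-1}$ in the middle. Both $P_i$ and $P_i^{-1}$ access only levels $0,\dots,i$.

**Lemma 3.** *For all initial tape contents and every gate $g$, the value of $R_i[g]$ after $P_i$ differs from its value before $P_i$ if and only if $g\in X_i$.*

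*Proof.* This holds for $i=0$, because $X_0=\varnothing$. For $i\ge1$, let $r$ and $r'$ be the contents of $R_{i-1}$ just before and just after the call to $P_{i-1}$. By induction, they differ exactly on $X_{i-1}$.

The loops $\mathrm{Mark}_i$ and $\mathrm{Read}_i^{\pm1}$ write only to level $i$. Hence $P_{i-1}^{-1}$ restores all lower levels, and both Read steps see $R_{i-1}=r$. Their contributions to $R_i$ therefore cancel, except for the increments that $\mathrm{Mark}_i$ made to $T_i$ in between.

For each $u\in V^k$, the loop $\mathrm{Mark}_i$ increments the register of exactly one pattern with gate list $u$, namely

$$
p_u=\big((u_1,r'[u_1]),\dots,(u_k,r'[u_k])\big).
$$

This pattern satisfies $\Delta(p_u,r)=X_{i-1}\cap\{u_1,\dots,u_k\}$. So the net amount added to $R_i[g]$ is

$$
\#\big\{u\in V^k:\ g\in F^d(X_{i-1}\cap\{u_1,\dots,u_k\})\big\}.
$$

This count is at most $s^k<m$, so the register changes exactly when the count is positive. By Lemma 2, that happens exactly when $g\in F^d(X_{i-1})=X_i$. ∎

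The machine copies $R_h[o]$ to its work tape, runs $P_h$, and records whether $R_h[o]$ has changed. It then runs $P_h^{-1}$, which restores the entire catalytic tape, and accepts if it recorded a change. By Lemma 3, it accepts exactly when $o\in X_h$, that is, when the circuit accepts.

### 2.3 Space

*Catalytic tape.* There are $(h+1)\big(s+(sm)^k\big)$ registers, each of $1+k\log s$ bits. Since $h\le s$, they occupy $s^{O(k^2)}$ bits.

*The loops.* A pattern, a register value and a position on the catalytic tape each fit in $O(k^2\log s)$ bits. To test whether $g\in F^d(\Delta(p,R_{i-1}))$, write down the at most $k$ gates of $\Delta(p,R_{i-1})$ and unfold the definition of $F$ depth-first. This takes $d$ frames of $O(\log s)$ bits. Gate types and wires are obtained in $O(\log n)$ space from the input and the uniformity machine. So each loop runs in work space $O(k^2\log s)$. No loop calls any $P_j^{\pm1}$, so all the loops share this space.

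*The recursion.* A pending call to $P_i^{\pm1}$ stores only its sign and which of its five steps it has reached. The index $i$ is determined by the height of the stack. The stack therefore takes $O(h)$ bits.

In total, the machine uses

$$
O\!\left(D/d+4^d\log s\right)\ \text{work space}\qquad\text{and}\qquad 2^{O(4^d\log s)}\ \text{catalytic space}.
$$

Decreasing $\varepsilon$ only strengthens Theorem 1, so assume that $1/\varepsilon$ is an integer and $\varepsilon\le1/2$. Inputs of length $n<4$ are handled by the finite control. For $n\ge4$, take

$$
d=\left\lceil\tfrac{\varepsilon}{2}\log\log n\right\rceil,
$$

which is computable in logarithmic space and satisfies $4^d\le4\log^{\varepsilon}n$. Since $s=n^{O(1)}$ and $D=O(\log^2n)$, the catalytic space is $2^{O(\log^{1+\varepsilon}n)}$. The work space is

$$
O\!\left(\frac{\log^2n}{\varepsilon\log\log n}+\log^{1+\varepsilon}n\right)=O\!\left(\frac{\log^2n}{\log\log n}\right)
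$$

for fixed $\varepsilon$. This proves Theorem 1. ∎
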